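\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Le}{Lemma}[section]
\newtheorem{Rem}{Remark}[section]
\newtheorem{Prob}{Problem}[section]
\newtheorem{Def}{Definition}[section]
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\tA}{\mathsf{A}}
\newcommand{\tB}{\mathsf{B}}
\newcommand{\tC}{\mathsf{C}}
\newcommand{\NN}{\mathfrak{N}}
\newcommand{\PP}{\mathfrak{P}}
\renewcommand{\le}{\leqslant}\renewcommand{\ge}{\geqslant}

\begin{document}
\title{Lucas chains of length $1.57\log_2 n$ for almost all $n$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A Lucas chain, or differential addition chain, is an addition chain in which two terms may be added only if their difference is zero or is already in the chain. The binary ladder reaches $n$ in $2\log_2n$ steps. Since Montgomery's work of 1983, much shorter chains have been found by heuristic search, with no proof that they keep existing for typical $n$. We prove that all but $O(N^{1-c})$ integers $n\le N$ have a Lucas chain of length at most $1.57\log_2 n$. In particular, this holds for almost all primes. The proof applies the circle method to products of integer matrices whose determinants are, up to sign, powers of two.

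\noindent\textbf{Bibliography:} 11 titles.

\noindent\textbf{Keywords:} Lucas chain, differential addition chain, exponential sum, thin semigroup.
\end{abstract}

\section{History of the problem}

A \emph{Lucas chain} of length $r$ for $n$ is a sequence $1=c_0<c_1<\dots<c_r=n$ in which every term after the first has the form
$$c_k=c_i+c_j,\qquad j\le i<k,\qquad c_i-c_j\in\{0,c_0,\dots,c_{k-1}\}.$$
Let $L(n)$ be the least length of such a chain. Montgomery \cite{Mont} introduced these chains to evaluate recurrences $X_{m+n}=f(X_m,X_n,X_{m-n})$. They are used to compute Chebyshev polynomials, Lucas sequences, and $x$-coordinates of multiples of a point on an elliptic curve.

The numbers $\lfloor n/2^i\rfloor$ and $\lceil n/2^i\rceil$ with $2^i\le n$ form a Lucas chain, the binary ladder. Also, a chain for $m$ can be continued by $m$ times a chain for $n$. Hence
\begin{equation}\label{ladder}
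L(n)\le 2\log_2n,\qquad L(mn)\le L(m)+L(n).
\end{equation}
In the other direction, Kutz proved the following, building on \cite{Mont}.

\begin{Th}[\cite{Kutz}]\label{kutz}
Let $\varphi=(1+\sqrt5)/2$ and $\varepsilon>0$. For almost all $n$,
$$L(n)\ge(1-\varepsilon)\log_\varphi n=(1-\varepsilon)\cdot1.4404\ldots\cdot\log_2n.$$
\end{Th}

In computations the shortest chains lie much closer to this lower bound than to (\ref{ladder}). Montgomery's algorithm PRAC and its successors take roughly $1.5$ to $1.65$ steps per binary digit, depending on how much searching is done; see \cite{Mont,Bl,Stam,Be,BCL}. These figures rest on experiments and heuristic models, which leaves the following question.

\begin{Prob}\label{prob}
Does $L(n)\le C\log_2n$ hold for almost all integers, and for almost all primes, with a constant $C$ in the experimentally observed range?
\end{Prob}

If $n/b=[a_1;a_2,\dots,a_k]$ is a reduced fraction with $0<b<n$, the subtractive Euclidean algorithm gives $L(n)\le a_1+\dots+a_k$ \cite{Mont}. So results on Zaremba's conjecture bear on Problem \ref{prob}. Bourgain and Kontorovich \cite{BK} showed that almost every $n$ admits such a fraction with all $a_i\le50$. Huang \cite{Huang} reduced the bound to $5$, and Kan \cite{Kan} to $4$. However, the sequence $1,4,1,4,\dots$ shows that the condition $a_i\le4$ alone cannot give a constant smaller than $5/\log_2(3+2\sqrt2)=1.966\ldots$ in this way. I know of no published theorem that gives a smaller one.

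\section{Main results}

We answer Problem \ref{prob} in the affirmative.

\begin{Th}\label{main1}
There is an absolute constant $c>0$ such that
$$\#\{n\le N:\ L(n)>1.57\log_2n\}\ll N^{1-c}.$$
\end{Th}

The second theorem concerns the multipliers that occur in the $p+1$ and elliptic curve methods of factorization.

\begin{Th}\label{main2}
The inequality $L(p)\le1.57\log_2p$ holds for a set of primes of relative density one. If $E_B$ is the least common multiple of $1,2,\dots,B$, then $L(E_B)\le1.57\log_2E_B$ for every sufficiently large $B$.
\end{Th}

\begin{Rem}
We do not determine the best constant for almost all $n$. Theorems \ref{kutz} and \ref{main1} place it between $1.44$ and $1.57$. We also prove nothing new about the exceptional integers.
\end{Rem}

\begin{Rem}
The circle method over an ensemble of matrix products is due to Bourgain and Kontorovich \cite{BK}. In Section \ref{s7} we cut the product at a place depending on the arc, too early for distinct fractions to be separated, and then count the near coincidences that result. This device appears in \cite{Kan}. Those papers deal with unimodular matrices. To shorten the chains we also use a step of determinant $2$, which is one of the rules of PRAC. It requires the $2$-adic estimates of Lemmas \ref{adic} and \ref{cluster}.
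\end{Rem}

\section{Notation}

Throughout,
$$s=1.501,\qquad m=8001,\qquad J=10^4(m+1).$$
The constants implied by $O$, $\ll$ and $\asymp$ are absolute; in particular, they may depend on $J$. We write $e(x)=\exp(2\pi ix)$, and $\log$ is the natural logarithm.

For $\xi\in\R^2$, $|\xi|$ is its length and $\|\xi\|$ is its distance to $\Z^2$. An integer vector is \emph{primitive} if its coordinates are coprime. The \emph{slope} of $v$ is $v_2/v_1$. The letters $w,u$ denote rows, and $\ee=(1,0)^T$. We put
$$\mathcal C=\{(x,y)\in\Z^2:\ x>y>0,\ x\text{ and }y\text{ odd}\}.$$

\section{Chains and products of matrices}

Consider the four letters $1,2,3,*$ and the matrices
$$M_a=\begin{pmatrix}a&1\\1&0\end{pmatrix}\quad(a=1,2,3),\qquad M_*=\begin{pmatrix}2&0\\1&1\end{pmatrix}.$$
Thus $(x,y)M_a=(ax+y,x)$ and $(x,y)M_*=(2x+y,y)$. The letter $a$ has \emph{cost} $a$, and the letter $*$ has cost $2$. The cost of a word is the sum of the costs of its letters. Its matrix is the product of their matrices, from left to right.

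\begin{Le}\label{chain}
Let $g$ be the matrix of a word of cost $C$, and let $w=(x,y)$ be a row of positive integers. Then $L(wg\ee)\le C+6\log_2(x+y)$.
\end{Le}

\noindent\emph{Proof.} We regard chains as sets. A union of Lucas chains is a Lucas chain. By (\ref{ladder}), there is therefore a chain of length at most $6\log_2(x+y)$ containing $x$, $y$ and $x+y$.

Suppose that a chain contains the coordinates of a row $(x,y)$ and their sum. To obtain the same for $(x,y)M_a$, adjoin
$$(i+1)x+y=(ix+y)+x,\qquad i=1,\dots,a.$$
The difference $(i-1)x+y$ is present at each step. To obtain the same for $(x,y)M_*$, adjoin $2x+y=(x+y)+x$ and the double of $x+y$. In both cases the number of new terms is at most the cost of the letter. After the whole word the chain contains $wg\ee$, and larger terms can be discarded. This proves the lemma.

\medskip
We say that a row has \emph{type} $\tA$, $\tB$ or $\tC$ if it is congruent modulo $2$ to $(1,1)$, $(0,1)$ or $(1,0)$, respectively. The letters $1$ and $3$ permute the types cyclically, $\tA\to\tB\to\tC\to\tA$. The letter $2$ fixes $\tA$ and interchanges $\tB$ and $\tC$.

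The following table lists the letters that we allow at each type, the resulting type, and a probability that will be used in Section \ref{s5}.
\begin{equation}\label{table}
\begin{array}{c|cccc}
 &1&2&3&*\\\hline
\tA&\tB,\ 0.58&\tA,\ 0.22&\tB,\ 0.05&\tA,\ 0.15\\
\tB&\tC,\ 0.58&\tC,\ 0.22&\tC,\ 0.05&\tA,\ 0.15\\
\tC&\tA,\ 0.78&\tB,\ 0.22&-&-
\end{array}
\end{equation}
A word is \emph{admissible} if it can be read from this table starting at $\tA$.

\begin{Le}\label{decode}
Let $g,g'$ be the matrices of two admissible words with the same number of letters. If $w,w'\in\mathcal C$ and $wg=w'g'$, then the words are equal and $w=w'$.
\end{Le}

\noindent\emph{Proof.} Every letter preserves the inequalities $x>y>0$. A row produced by the letter $a$ satisfies $a<x/y<a+1$. A row produced by $*$ has type $\tA$ and satisfies $x/y>3$. In (\ref{table}) the letter $3$ never produces type $\tA$. So the resulting row determines the last letter: it is $*$ if the type is $\tA$ and $x/y>3$, and it is $\lfloor x/y\rfloor$ otherwise. We cancel this letter and repeat. This proves the lemma.

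\section{Construction and properties of the ensemble $\Omega$}\label{s5}

Table (\ref{table}) defines an irreducible aperiodic Markov chain with stationary distribution
$$(\pi_\tA,\pi_\tB,\pi_\tC)=\tfrac1{1319}(542,\,420,\,357).$$
We start it at $\tA$ and obtain a random infinite admissible word. Each of the first two rows of the table has entropy $1.08340\ldots$ and mean cost $1.47$. The third row has entropy $0.52690\ldots$ and mean cost $1.22$. Hence the entropy $H$ and the mean cost $\overline C$ per letter satisfy
\begin{equation}\label{HC}
1319H>1230.33,\qquad 1319\,\overline C=1849.68.
\end{equation}

Let $g_k$ be the matrix of the first $k$ letters, and let $\sigma(g_k)$ be the sum of its entries. The Furstenberg--Kesten theorem \cite{FK} says that, for a stationary ergodic sequence of matrices from a finite set, $k^{-1}$ times the logarithm of the norm of the $k$th partial product converges almost surely to a constant. Since $\pi_\tA>0$, it follows that $k^{-1}\log\sigma(g_k)$ converges almost surely to a constant $\lambda$.

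\begin{Le}\label{lyap}
We have $817.21<1319\lambda<819.60$. Consequently
\begin{equation}\label{ratios}
H/\lambda>1.501,\qquad \overline C\log2/\lambda<1.569.
\end{equation}
\end{Le}

\noindent\emph{Proof.} Put $\vartheta=0.578$ and $f(x,y)=x+\vartheta y$. Then $f((3,1)g_k)\asymp\sigma(g_k)$. Suppose that $(3,1)g_k=(x,y)$, and put $\eta=y/x\in[0,1]$. Given the first $k$ letters, the expected increment of $\log f$ at the next letter is
\begin{align*}
F_1(\eta)={}&0.58\log(1+\vartheta+\eta)+0.22\log(2+\vartheta+\eta)+0.05\log(3+\vartheta+\eta)\\
&+0.15\log(2+(1+\vartheta)\eta)-\log(1+\vartheta\eta)
\end{align*}
at the types $\tA$ and $\tB$. At the type $\tC$ it is
$$F_2(\eta)=0.78\log(1+\vartheta+\eta)+0.22\log(2+\vartheta+\eta)-\log(1+\vartheta\eta).$$
With an error less than $10^{-6}$,
$$\begin{array}{c|cccc}
 &F(0)&F(1)&F(1/2)&F'(1/2)\\\hline
F_1&0.640627&0.640851&0.641823&-0.000690\\
F_2&0.564146&0.562969&0.563971&-0.001574
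\end{array}$$

For either function $F$, the product $\phi(\eta)=(1+\vartheta\eta)\exp F(\eta)$ is a weighted geometric mean of positive linear functions. It is therefore concave. Comparing $\phi$ with its chord gives $F(\eta)\ge\min\{F(0),F(1)\}$.

Next put $z=\eta-\frac12$ and $b=\vartheta/(1+\vartheta/2)<0.449$. Comparing $\phi$ with its tangent at $\frac12$ gives
$$F(\eta)-F(\tfrac12)\le\log\frac{1+(b+F'(\frac12))z}{1+bz}\le\frac{F'(\frac12)z}{1+bz}\le0.65\,|F'(\tfrac12)|.$$
Thus on $[0,1]$ we have
$$0.6406\le F_1\le0.6423,\qquad 0.5629\le F_2\le0.5650.$$
By bounded convergence, $\lambda$ is the limit of the expectation of $k^{-1}\log f((3,1)g_k)$. So we may average these bounds with the weights $962/1319$ and $357/1319$. This gives the bounds for $\lambda$, and (\ref{ratios}) follows from (\ref{HC}). This proves the lemma.

\begin{Le}\label{adic}
Let $x$ be a primitive column and $\kappa\ge1$. The probability that $|\det g_k|=2^\kappa$ and $x\in g_k\Z^2$ is at most $0.54^{\kappa-1}$.
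\end{Le}

\noindent\emph{Proof.} On this event $g_k\Z^2$ contains $\Z x+2^\kappa\Z^2$. Both lattices have index $2^\kappa$, so they are equal. Hence the primitive row $\rho=(x_2,-x_1)$ satisfies $\rho g_k\equiv0\pmod{2^\kappa}$.

Apply the letters to $\rho$ one at a time, dividing after each letter by the greatest common divisor of the coordinates. This divisor is $2$ when $*$ is applied to a row of type $\tC$; we call this a \emph{loss}. In all other cases the divisor is $1$. So our event implies a loss at each of the first $\kappa$ occurrences of $*$.

Just after a loss, the image of $\rho$ has coordinates of opposite parity, while the Markov chain is at $\tA$. By the strong Markov property, it suffices to show that in this situation the next $*$ causes a loss with probability at most $0.54$.

Start the chain at a type $\tau$. The letters before the first $*$ induce a permutation of the types, which carries $\tau$ to $\tA$ or $\tB$. Hence exactly one of the other two types is carried to $\tC$. Let $(1+b_\tau)/2$ be the probability that this is the successor of $\tau$ in the cyclic order $\tA\to\tB\to\tC\to\tA$. The letters $1,3$ preserve the cyclic order and the letter $2$ reverses it. Conditioning on the first letter, we get
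$$b_\tA=0.63b_\tB-0.22b_\tA-0.15,\quad b_\tB=0.41b_\tC+0.15,\quad b_\tC=0.78b_\tA-0.22b_\tB.$$
This system has a unique solution, in which $b_\tA=-0.061\ldots$. Both numbers $(1\pm b_\tA)/2$ are less than $0.54$. This proves the lemma.

\begin{Th}\label{ens}
For every sufficiently large $N$ there are a number $G$ with $G^{J+m}\le N\le G^{J+m+1}$, a power of two $D$ with $2\le D\le G^{1/3}$, and a set $\Omega$ of integer matrices with the following properties.

(i) Every $g\in\Omega$ has determinant $\pm D$ and entries in $[G,18G]$.

(ii) The map $(w,g)\mapsto wg$ is an injection of $\mathcal C\times\Omega$ into $\mathcal C$.

(iii) $|\Omega|\ge G^s$.

(iv) For every primitive column $x$, at most $D^{-1/2}|\Omega|$ matrices $g\in\Omega$ satisfy $x\in g\Z^2$.

(v) Every $g\in\Omega$ is the matrix of a word of cost at most $1.569\log_2G$.
\end{Th}

\noindent\emph{Proof.} Let $k$ be large. By the ergodic theorem for finite Markov chains and the definition of $\lambda$, with probability $\gg1$ the first $k$ letters satisfy all of the following:
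\begin{itemize}
\item they lead back to $\tA$;
\item the word they form has probability $\exp(-Hk+o(k))$ and cost $\overline Ck+o(k)$;
\item they include $\kappa=0.15\cdot\frac{962}{1319}k+o(k)$ letters $*$;
\item $\log\sigma(g_k)=\lambda k+o(k)$.
\end{itemize}
By the pigeonhole principle, there is a set $W$ of such words, of total probability $\gg k^{-2}$, on which $\kappa$ is constant and $G_k\le\sigma(g_k)<2G_k$ for some number $G_k$. Then $|W|=\exp(Hk+o(k))$.

Take the largest $k$ with $G_k^{J+m}\le N$, and put $G=G_k$ and $D=2^\kappa$. Since $\log G_{k+1}/\log G_k\to1$, we have $N\le G^{J+m+1}$. Lemma \ref{lyap} gives $\log D/\log G<0.13$.

Attach the word $111$ at both ends of each word in $W$, and let $\Omega$ be the set of resulting matrices. The new words are admissible, have $k+6$ letters, and end at $\tA$. By Lemma \ref{decode}, their matrices are distinct and (ii) holds. The entries of $M_1^3$ lie between $1$ and $3$, which gives (i). Properties (iii) and (v) follow from (\ref{ratios}).

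Finally, apply Lemma \ref{adic} to $M_1^{-3}x$. The number of matrices in (iv) is at most $0.54^{\kappa}\exp(o(k))|W|$. This is less than $2^{-\kappa/2}|W|$, because $\kappa\gg k$. This proves the theorem.

\medskip
From now on $N$ is large and $\Omega$ is the set just constructed. We write $\Omega^i$ for the set of products of $i$ elements of $\Omega$. By (ii), such a product determines its factors. Probabilities and expectations $\E$ now refer to independent factors chosen uniformly from $\Omega$.

\begin{Le}\label{prod}
Let $0\le i\le J$.

(a) For $g\in\Omega^i$ the column $g\ee$ is primitive, its first coordinate is $\asymp G^i$, and its slope is $O(1)$. If $i\ge1$, all entries of $g$ are $\asymp G^i$.

(b) Each column equals $g\ee$ for $O(1)$ matrices $g\in\Omega^i$.

(c) For a fixed primitive column $x$ and a random $g\in\Omega^i$, the probability that $x\in g\Z^2$ is at most $D^{-i/2}$.
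\end{Le}

\noindent\emph{Proof.} The estimates of size follow from (i). The greatest common divisor of the coordinates of $g\ee$ divides $D^i$. By (ii) it also divides the odd number $(3,1)g\ee$, so it equals $1$.

A primitive first column and the determinant fix the second column up to an integer multiple of the first. In view of the size of the entries, this gives (b).

For (c), let $g'$ be the first factor of $g$. We need $x\in g'\Z^2$, which has probability at most $D^{-1/2}$ by (iv). In that case $(g')^{-1}x$ is a primitive column, and we apply induction to the remaining factors. This proves the lemma.

\section{The basis of the proof of Theorem \ref{main1}}

Put $Z=N/G^J$, so that $G^m\le Z\le G^{m+1}$. For $g\in\Omega^J$ and $N\le n\le2N$, consider the segment
\begin{equation}\label{segment}
\{z\in\R^2:\ zg\ee=n/Z,\ \ 2z_2\le z_1\le3z_2\}.
\end{equation}
By Lemma \ref{prod}(a), it has length $\gg1$ and lies in a fixed compact subset of the cone $z_1>z_2>0$. Fix a smooth function $\Phi\ge0$, compactly supported in this cone and equal to $1$ on that subset. Put
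$$S(\theta)=\frac1{Z^2|\Omega|^J}\sum_{w\in\mathcal C}\sum_{g\in\Omega^J}\Phi(w/Z)\,e(\theta\,wg\ee),\qquad r(n)=\int_0^1S(\theta)e(-n\theta)\,d\theta.$$
If $r(n)\ne0$, then
\begin{equation}\label{rep}
n=wg\ee\quad\text{for some }g\in\Omega^J\text{ and }w\in\mathcal C\text{ with }|w|\ll Z.
\end{equation}

By Dirichlet's theorem, every $\theta$ can be written modulo $1$ as
\begin{equation}\label{dir}
\theta=\frac a{Tq}+\beta,\qquad 0\le a<Tq,\quad\gcd(a,Tq)=1,\quad Tq\max\{1,N|\beta|\}\le\sqrt N,
\end{equation}
where $q$ is odd and $T\ge1$ is a power of two. We fix one such representation for each $\theta$ in a measurable way. Let $\mathfrak M$ be the set of $\theta$ within distance $Z/(GN)$ of $0$ or $\frac12$ modulo $1$.

\begin{Le}\label{major}
For odd $n\in[N,2N]$,
\begin{equation}\label{mainterm}
\int_{\mathfrak M}S(\theta)e(-n\theta)\,d\theta\gg\frac1N.
\end{equation}
If $\theta\notin\mathfrak M$ and $Tq\max\{1,N|\beta|\}\le Z/G$, then $S(\theta)\ll N^{-2}$.
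\end{Le}

\noindent\emph{Proof.} Let $\widehat\Phi(\xi)=\int\Phi(z)e(z\xi)\,dz$ and $v=g\ee$. Then $|v|\asymp N/Z$. Poisson summation in $w$ gives
\begin{equation}\label{poisson}
S(\theta)=\frac14\,\E\sum_{h\in\Z^2}(-1)^{h_1+h_2}\widehat\Phi\bigl(Z(\theta v-h/2)\bigr).
\end{equation}
The function $\widehat\Phi$ decays faster than any power, and $G$ is at least a fixed power of $N$. So the terms with $Z|\theta v-h/2|\gg G$ contribute $O(N^{-2})$.

If $|\theta|\le Z/(GN)$, then $|\theta v|\ll1/G$ and only the term $h=0$ remains. Its integral may be extended to all real $\theta$ with an error $O(N^{-2})$. By Fourier inversion, $\int_\R\widehat\Phi(Z\theta v)e(-n\theta)\,d\theta$ equals $(Z|v|)^{-1}$ times the integral of $\Phi$ along the line $zv=n/Z$. This is $\gg1/N$, because the line contains the segment (\ref{segment}). All the numbers $wg\ee$ are odd, so $S(\theta+\frac12)=-S(\theta)$. For odd $n$ the arc around $\frac12$ therefore contributes the same amount. This proves (\ref{mainterm}).

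In the second assertion $Tq\ge3$. Since $v$ is primitive, the distance from $av/(Tq)$ to $\frac12\Z^2$ is at least $1/(2Tq)$. Moreover $|\beta v|\ll1/(GTq)$. Hence $Z|\theta v-h/2|\gg Z/(Tq)\ge G$ for every $h$ in (\ref{poisson}). This proves the lemma.

\medskip
For powers of two $T,R,K\ge1$, let $P=P(T,R,K)$ be the set of $\theta$ whose representation (\ref{dir}) has the given $T$ and satisfies
$$R\le q<2R,\qquad K\le\max\{1,N|\beta|\}<2K.$$
Put $I=I(T,R,K)=\int_P|S(\theta)|^2d\theta$. The points not treated in Lemma \ref{major} lie in the $O(\log^3N)$ sets $P$ with
\begin{equation}\label{range}
Z/(4G)\le TRK\le\sqrt N.
\end{equation}

\begin{Th}\label{cond}
Suppose that $I\ll G^{-2}N^{-1}$ whenever (\ref{range}) holds. Then all but $O(N/G)$ odd integers $n\in[N,2N]$ have a representation (\ref{rep}).
\end{Th}

\noindent\emph{Proof.} By the hypothesis and Lemma \ref{major}, the integral of $|S|^2$ over the complement of $\mathfrak M$ is $O(G^{-1}N^{-1})$. If $n\in[N,2N]$ is odd and $r(n)=0$, then by (\ref{mainterm}) the integral of $S(\theta)e(-n\theta)$ over this complement has modulus $\gg1/N$. Bessel's inequality bounds the number of such $n$ by $O(N/G)$. This proves the theorem.

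\section{Estimate of $I$ in terms of the quantities $\NN$ and $\PP$}\label{s7}

Fix $T,R,K$ satisfying (\ref{range}). Let $j\ge0$ be the least integer such that $X=ZG^j$ is at least $KTR^{3/2}$. Since $KTR^{3/2}\le N^{3/4}$, we have $j<J$. Put $\ell=J-j$ and $Y=G^\ell=N/X$. The two inequalities in (\ref{range}) give
\begin{equation}\label{XY}
KTR^{3/2}\le X\ll GKTR^{3/2},\qquad Y\gg KT\sqrt R/G.
\end{equation}
Below, $v$ and $v'$ are independent random columns of the form $g\ee$ with $g\in\Omega^\ell$.

Let $c_1,c_2$ be sufficiently large absolute constants. For a primitive column $x$, consider the lattice
$$\Lambda_q(x)=\{t\in\Z^2:\ q\mid\det(t,x)\},$$
which has index $q$ in $\Z^2$. Let $\nu_q(x)$ be the number of its points with $|t|\le c_1\sqrt R$. Let $\NN$ be the maximum of $\E\,\nu_q(v)$ over odd $q\in[R,2R)$.

\begin{Def}
A set $V$ of possible values of $v$ is a \textbf{cluster} if there is an odd $q'\in[R,2R)$ such that all $x,x'\in V$ satisfy
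$$Tq'\mid\det(x,x'),\qquad|\det(x,x')|\le c_2Y^2/K.$$
We denote by $\PP$ the maximum, over all clusters $V$, of the probability that $v\in V$.
\end{Def}

\begin{Le}\label{dual}
We have $I\ll X^{2-s}\,\NN\,\PP/N$.
\end{Le}

\noindent\emph{Proof.} Let $u$ be the product of $w$ with the first $j$ factors. Then
$$S(\theta)=\sum_u\mu(u)\,\E\,e(\theta uv),$$
where the weights $\mu(u)\ge0$ have sum $O(1)$ and vanish unless $|u|\ll X$. By Theorem \ref{ens}(ii) and (iii),
$$\mu(u)\ll Z^{-2}G^{-js}\le X^{-s}.$$

Choose $\Psi\ge0$ on $\Z^2$ such that $\Psi\ge1$ on the support of $\mu$, and such that $\sum_u\Psi(u)e(u\xi)$ is $O(X^2)$ and vanishes for $\|\xi\|>1/X$. A product of two dilated Fej\'er kernels, multiplied by a constant, has these properties. By Cauchy's inequality,
\begin{align*}
I^2&=\Bigl|\sum_u\mu(u)\int_P\overline{S(\theta)}\,\E\,e(\theta uv)\,d\theta\Bigr|^2
\ll X^{-s}\sum_u\Psi(u)\Bigl|\int_P\overline{S(\theta)}\,\E\,e(\theta uv)\,d\theta\Bigr|^2\\
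&\ll X^{2-s}\int_P\int_P|S(\theta)S(\theta')|\,\omega(\theta,\theta')\,d\theta\,d\theta',
\end{align*}
where $\omega(\theta,\theta')$ is the probability that
\begin{equation}\label{near}
\|\theta v-\theta'v'\|\le1/X.
\end{equation}
The kernel $\omega$ is symmetric, and $2|S(\theta)S(\theta')|\le|S(\theta)|^2+|S(\theta')|^2$. It therefore suffices to prove that
\begin{equation}\label{row}
\int_P\omega(\theta,\theta')\,d\theta'\ll\NN\,\PP/N\qquad(\theta\in P).
\end{equation}

Fix $\theta=a/(Tq)+\beta$ and $v$. Let $\theta'=a'/(Tq')+\beta'$ and $v'$ satisfy (\ref{near}). Then there is $p\in\Z^2$ with
\begin{equation}\label{near2}
p\equiv a'v'\pmod{Tq'},\qquad\Bigl|\theta v-\frac p{Tq'}-\beta'v'\Bigr|\le\frac1X.
\end{equation}
Both $|\beta v|$ and $|\beta'v'|$ are $O(KY/N)=O(K/X)$. Hence the vector $t=q'av-qp\in\Lambda_q(v)$ satisfies
$$|t|=Tqq'\Bigl|\frac{av}{Tq}-\frac p{Tq'}\Bigr|\ll\frac{TR^2K}X\le\sqrt R.$$
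Since $v$ is primitive and $\gcd(a,q)=1$, the vector $t$ determines $q'$ modulo $q$. It therefore determines $q'\in[R,2R)$, and then $p$. So at most $\nu_q(v)$ pairs $(q',p)$ occur.

Fix one such pair. We claim that the columns $v'$ for which (\ref{near2}) has a solution $\theta'\in P$ form a cluster. Take two solutions $(v',a',\beta')$ and $(v'',a'',\beta'')$. The congruence in (\ref{near2}) gives $Tq'\mid\det(v',v'')$. The inequality gives $|\beta'v'-\beta''v''|\le2/X$, and so $|\beta'\det(v',v'')|\ll Y/X$. If $K\ge2$, then $|\beta'|\ge K/N$, whence $|\det(v',v'')|\ll Y^2/K$. For $K=1$ this bound is trivial. This proves the claim.

Finally, for a given $v'$, the relations (\ref{near2}) determine $a'$ and confine $\beta'$ to an interval of length $O(1/(XY))=O(1/N)$. We average over $v'$, sum over $(q',p)$, and average over $v$. The result is (\ref{row}). This proves the lemma.

\section{Estimate of $\NN$}

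We use a contraction inequality for the reciprocal length of a shortest lattice vector, in the manner of Eskin and Margulis \cite{EM}.

\begin{Le}\label{contract}
For every nonzero column $x\in\R^2$,
$$\frac1{|\Omega|}\sum_{g\in\Omega}\frac D{|gx|}\le\frac1{2|x|}.$$
\end{Le}

\noindent\emph{Proof.} We may assume that $|x|=1$. By Theorem \ref{ens}(i) and (ii), the rows $b=(3,1)g$ are distinct and have odd positive coordinates of size $\asymp G$. They are primitive, since a common divisor of the coordinates divides $D$. Hence their directions are $\gg G^{-2}$ apart, and $|\Omega|\ll G^2$.

It follows that, for $y>0$, at most $O(1+y)$ of these rows satisfy $|bx|\le y/G$. We also have $|gx|\gg|bx|$ and $|gx|\gg1/G$. So the $i$th smallest of the numbers $|gx|$ is $\gg i/G$, and
$$\frac1{|\Omega|}\sum_{g\in\Omega}\frac D{|gx|}\ll\frac{DG\log G}{|\Omega|}\le G^{4/3-s}\log G.$$
The right side tends to zero as $N\to\infty$. This proves the lemma.

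\begin{Le}\label{lattice}
We have $\NN\ll G$.
\end{Le}

\noindent\emph{Proof.} Fix an odd $q\in[R,2R)$. Let $v^{(i)}$ be the product of the last $i$ factors with $\ee$, so that $v=v^{(\ell)}$. Let $d_i$ be the length of a shortest nonzero vector of $\Lambda_q(v^{(i)})$. A planar lattice of covolume $q$ and minimum $d$ has $O(1+\rho/d+\rho^2/q)$ points in a disc of radius $\rho$. Hence $\nu_q(v)\ll1+\sqrt R/d_\ell$, and it suffices to prove that $\E\,d_\ell^{-1}\ll G/\sqrt R$.

Let $i_0$ be the largest integer in $[0,\ell]$ with $G^{2i_0}\le R$. By (\ref{XY}), $G^{i_0}\gg\sqrt R/G$. A vector $t\in\Lambda_q(v^{(i_0)})$ either is an integer multiple of $v^{(i_0)}$ or satisfies $|\det(t,v^{(i_0)})|\ge q$. Therefore
\begin{equation}\label{start}
d_{i_0}\gg\min\{G^{i_0},RG^{-i_0}\}\gg\sqrt R/G.
\end{equation}

Now write $v^{(i+1)}=gv^{(i)}$, where $g\in\Omega$ is independent of $v^{(i)}$. Let $x$ be a shortest nonzero vector of $\Lambda_q(v^{(i)})$. By Minkowski's theorem, $|x|\ll\sqrt R$. Take a nonzero $t\in\Lambda_q(v^{(i+1)})$ and put $t'=(\det g)g^{-1}t$. This is a nonzero integer vector with $\det(t',v^{(i)})=\det(t,v^{(i+1)})$, so $t'\in\Lambda_q(v^{(i)})$.

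If $t'$ is parallel to $x$, it is an integer multiple of $x$, and then $|t|\ge|gx|/D$. Otherwise $|t'|\ge q/|x|\gg\sqrt R$, and then $|t|\gg\sqrt R/G$. Thus
$$d_{i+1}^{-1}\le D/|gx|+O(G/\sqrt R).$$
By Lemma \ref{contract}, $\E\,d_{i+1}^{-1}\le\frac12\E\,d_i^{-1}+O(G/\sqrt R)$. We iterate this inequality, starting from (\ref{start}). This proves the lemma.

\section{Estimate of $\PP$}

\begin{Le}\label{cluster}
We have $\PP\ll G^4(KT)^{-1/2}R^{-s/2}$.
\end{Le}

\noindent\emph{Proof.} Let $V$ be a cluster with odd modulus $q'$. We divide the $\ell$ factors of $v$ into three groups.

Let $\ell_1$ be the largest integer in $[0,\ell]$ with $G^{2\ell_1}\le K$. Put $T(i)=\max\{1,T/D^{\ell-i}\}$. This is a power of two and does not decrease with $i$. Let $\ell_3$ be the largest integer $i\in[0,\ell-\ell_1]$ with $G^{2i}\le R\,T(i)$. Put
$$\ell_2=\ell-\ell_1-\ell_3,\qquad T_1=\max\{1,T/D^{\ell_1}\},\qquad T_2=T(\ell_3)=\max\{1,T_1/D^{\ell_2}\}.$$
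Then
\begin{equation}\label{sizes}
G^{\ell_1}\gg\sqrt K/G,\qquad G^{\ell_3}\gg\sqrt{RT_2}/G.
\end{equation}
Indeed, each inequality follows from maximality, unless the integer in question is the right endpoint of its range. In that case it follows from the lower bound for $Y$ in (\ref{XY}). Write $v=g_1g_2g_3\ee$, where now $g_i\in\Omega^{\ell_i}$.

\emph{The factor $g_1$.} The slopes of the elements of $V$ lie in an interval of length $O(1/K)$. Suppose that $\ell_1\ge1$. The column $v$ is a nonnegative combination of the columns of $g_1$, whose slopes differ by $O(D^{\ell_1}G^{-2\ell_1})$. Since $1/K\le G^{-2\ell_1}$, the condition $v\in V$ confines the slope of $g_1\ee$ to a fixed interval of length $O(D^{\ell_1}G^{-2\ell_1})$.

Distinct columns $g_1\ee$ are primitive, so their slopes are $\gg G^{-2\ell_1}$ apart. By Lemma \ref{prod}(b), only $O(D^{\ell_1})$ matrices $g_1$ are possible. Their total probability is
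\begin{equation}\label{p1}
\ll D^{\ell_1}G^{-s\ell_1}.
\end{equation}
This bound is trivial for $\ell_1=0$.

\emph{The factor $g_2$.} Fix a possible $g_1$. Consider the primitive columns $x=g_2g_3\ee$ with $g_1x\in V$, and let $x_0$ be one of them. Each of them satisfies $T_1\mid\det(x,x_0)$.

Let $i$ be the largest integer in $[0,\ell_2]$ with $D^i\le T_1$. Then $D^i\mid T_1$ and $D^i\ge T_1/(DT_2)$. If $g'$ is the product of the first $i$ factors of $g_2$, then
$$x_0\in\Z x+D^i\Z^2\subseteq g'\Z^2.$$
By Lemma \ref{prod}(c), the possible matrices $g_2$ have total probability at most
\begin{equation}\label{p2}
D^{-i/2}\le(DT_2/T_1)^{1/2}.
\end{equation}

\emph{The factor $g_3$.} Fix $g_1$ and $g_2$. The determinant of $g_1g_2$ is $\pm D^{\ell-\ell_3}$, and $q'$ is odd. So any two distinct columns $y=g_3\ee$ with $g_1g_2y\in V$ have a nonzero determinant divisible by $q'T_2$. Their slopes therefore differ by $\gg RT_2G^{-2\ell_3}\ge1$. The slopes are bounded, so there are $O(1)$ such columns. By Lemma \ref{prod}(b), the possible matrices $g_3$ have total probability
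\begin{equation}\label{p3}
\ll G^{-s\ell_3}.
\end{equation}

We multiply (\ref{p1}), (\ref{p2}) and (\ref{p3}), and use (\ref{sizes}) and $T_1\ge T/D^{\ell_1}$. The probability that $v\in V$ is
$$\ll G^{2s}D^{1/2}\cdot D^{3\ell_1/2}K^{-s/2}\cdot T^{-1/2}T_2^{(1-s)/2}R^{-s/2}.$$
Since $D\le G^{1/3}$, we have $G^{2s}D^{1/2}\le G^4$ and $D^{3\ell_1/2}\le K^{1/4}$. Also $T_2\ge1$ and $\frac14-\frac s2<-\frac12$. This proves the lemma.

\section{Proof of Theorems \ref{main1} and \ref{main2}}

Lemmas \ref{dual}, \ref{lattice} and \ref{cluster}, together with (\ref{XY}), give
$$NI\ll G^6(KT)^{3/2-s}R^{3-2s}\le G^6(TRK)^{-0.001}.$$
By (\ref{range}), $TRK\gg G^{m-1}=G^{8000}$. Hence $I\ll G^{-2}N^{-1}$, and Theorem \ref{cond} applies. Put $c=1/(J+m+1)$, so that $G\ge N^c$. Then all but $O(N^{1-c})$ odd $n\in[N,2N]$ have a representation (\ref{rep}).

For such an $n$, Lemma \ref{chain} and Theorem \ref{ens}(v) give
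$$L(n)\le\bigl(1.569J+6(m+1)\bigr)\log_2G+O(1)\le1.5696\log_2N+O(1).$$
Call $n$ \emph{bad} if $L(n)>1.5697\log_2n$. Summing over dyadic intervals, we find that there are $O(N^{1-c})$ odd bad integers up to $N$.

By (\ref{ladder}), $L(2^in)\le i+L(n)$, so the odd part of a bad integer is bad. The number of all bad integers up to $N$ is therefore
$$\ll\sum_{i\ge0}(N/2^i)^{1-c}\ll N^{1-c}.$$
This proves Theorem \ref{main1}. The assertion about primes follows, since there are $\gg N/\log N$ primes up to $N$.

Finally, write $E_B=\prod_{p\le B}p^{k_p}$, where $p^{k_p}\le B$. Using the binary ladder for the bad primes, we obtain from (\ref{ladder})
$$L(E_B)\le\sum_{p\le B}k_pL(p)\le1.5697\log_2E_B+O(B^{1-c}\log B).$$
By Chebyshev's estimate $\log E_B\gg B$, the right side is at most $1.57\log_2E_B$ for large $B$. This proves Theorem \ref{main2}.

\end{document}
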